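\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathbb X^\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Uniqueness and optimal integrability for radial $\Phi^p$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing $\Phi^p_d$ measure on radial functions on the unit ball of $\R^d$. For $p=4$ and $d\ge4$, Oh, Tolomeo, Tzvetkov and Wang obtained it as a subsequential limit of measures whose interaction is switched off near the origin, and showed that it lives on $L^q$ for $q<\frac{2d}{d-2}$.

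For all $d\ge3$ and $p\ge\frac{2d}{d-2}$, we prove that the whole family converges, give a formula for the limit, and determine up to constants the rate of convergence in total variation on shells. Samples of the limit belong to $L^q$ exactly when $q<\frac{d(p+2)}{2(d-1)}$, and the limit is singular with respect to every Gaussian measure. The frequency-truncated measures converge to the same limit, without renormalisation. Finally, for $p>2$, the model on the punctured ball has a unique Gibbs state if and only if $p\ge\frac{2(d-1)}{d-2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$, $p>2$ and $\gamma>0$, and put $V(y)=\frac\gamma p|y|^p$. This paper is about the radial $\Phi^p_d$ measure on the unit ball $B_1\subset\R^d$, whose formal expression is
\begin{equation}\label{formal}
d\rho=\frac1Z\exp\Big(-\int_{B_1}V(u)\,dx-\frac12\int_{B_1}|\nabla u|^2dx\Big)du .
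\end{equation}
The field $u$ is real, radial, and zero on $\partial B_1$. As in \cite{OTTW}, we identify $u$ with its profile $u(r)$, and $dx$ with $r^{d-1}dr$. Implicit constants may depend on $d$, $p$ and $\gamma$.

\subsection{Background}

Without symmetry, the scaling limits of the quartic model in dimensions $d\ge4$ are Gaussian \cite{Aiz,Fro,ADC}. Under radial symmetry the ultraviolet singularity is confined to the origin. Indeed, the radial Gaussian free field $\mu$ is the law of $r\mapsto B(G(r))$, where $B$ is a standard Brownian motion and
\[
G(r)=\int_r^1\tau^{1-d}d\tau=\frac{r^{2-d}-1}{d-2}.
\]
We regard $\mu$ as a measure on $\Omega=\{u\in C((0,1]):u(1)=0\}$. For $0<\alpha<\frac12$ it is carried by the Fr\'echet space $\X$ of functions that are little H\"older continuous of order $\alpha$ on each interval $[\dl,1]$, $\dl>0$.

Set $\V_\dl(u)=\int_\dl^1V(u)r^{d-1}dr$ for $0\le\dl<1$. Let $e_0,e_1,\dots$ be the normalised radial Dirichlet eigenfunctions, with $-\Delta e_k=\ld_k^2e_k$, and let $P_N$ be the orthogonal projection onto the span of $e_0,\dots,e_N$. There are two natural approximations of \eqref{formal}:
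\begin{equation}\label{approx}
d\rho_\eps=\frac1{Z_\eps}e^{-\V_\eps(u)}d\mu,\qquad
d\rho^{(N)}=\frac1{Z^{(N)}}e^{-\V_0(P_Nu)}d\mu .
\end{equation}
If $p<p_c:=\frac{2d}{d-2}$, then $\V_0\in L^1(\mu)$, and both converge in total variation to
\begin{equation}\label{sub}
d\rho_0=Z_0^{-1}e^{-\V_0}d\mu ;
\end{equation}
see \cite{AT} and \cite[Proposition 1.3]{OTTW}. (In dimensions $d\le2$ this holds for every $p$, which is why we take $d\ge3$.) If $p\ge p_c$, then $\V_0=\infty$ almost surely, and \eqref{sub} has no meaning.

The first construction in that range is due to Oh, Tolomeo, Tzvetkov and Wang \cite[Theorem 1.6]{OTTW}. For $p=4$ and $d\ge4$, they used the Bou\'e--Dupuis formula to show that $\{\rho_\eps\}$ has weak limit points on $\X$, each concentrated on $L^q(B_1)$ for $q<\frac{2d}{d-2}$. They also proved that the limit points are non-Gaussian and singular with respect to $\mu$. They conjectured that the limit is unique, and that the construction extends to other powers \cite[Remarks 1.8 and 1.12]{OTTW}.

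We prove both conjectures and find the exact integrability exponent. In the quartic case, part of our results reads as follows.

\begin{theorem}[The quartic case]
Let $p=4$ and $d\ge4$. Then $\rho_\eps$ and $\rho^{(N)}$ converge weakly, as $\eps\to0$ and $N\to\infty$, to the same measure $\rho_0$. Almost every sample of $\rho_0$ belongs to $L^q(B_1)$ if and only if $q<\frac{3d}{d-1}$.
\end{theorem}

The exponent $\frac{3d}{d-1}$ is larger than $\frac{2d}{d-2}$ for $d\ge5$. In particular, the cubic nonlinearity $u^3$ is integrable in every dimension.

\subsection{The limiting measure and main results}

Assume that $p\ge p_c$, and define
\begin{equation}\label{exps}
b=\frac{2(d-1)}{p+2},\qquad \theta=\frac{(d-1)(p-2)}{p+2},\qquad s(r)=\int_r^1\tau^{-\theta}d\tau .
\end{equation}
The condition $p\ge p_c$ is equivalent to $\theta\ge1$, so $s$ maps $(0,1]$ onto $[0,\infty)$. We write $r(s)$ for its inverse, and we identify $u\in\Omega$ with the path $w$ on $[0,\infty)$ given by
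\begin{equation}\label{w}
w(s(r))=r^bu(r).
\end{equation}
Let
\[
\kappa(s)=\frac b{1+(\theta-1)s},\qquad \kappa_\infty=\lim_{s\to\infty}\kappa(s),\qquad
a=\tfrac12\big(\kappa^2-\kappa'-\kappa_\infty^2\big).
\]
If $p=p_c$, then $\kappa_\infty=b$ and $a=0$. If $p>p_c$, then $\kappa_\infty=0$ and $a(s)=\frac{b(b+\theta-1)}{2(1+(\theta-1)s)^2}$. In both cases $a$ is non-negative, non-increasing and integrable.

Consider the anharmonic oscillator
\[
H=-\tfrac12\partial_y^2+U(y),\qquad U(y)=V(y)+\tfrac12\kappa_\infty^2y^2,
\]
on $L^2(\R)$. Let $E_0<E_1<\cdots$ be its eigenvalues, and put $\omega_k=E_k-E_0$. Let $\psi>0$ be the normalised ground state and $d\pi=\psi^2dy$. We denote by $\Q_y$ the law of the diffusion
\begin{equation}\label{sde}
dw=(\psi'/\psi)(w)\,ds+dW,\qquad w(0)=y,
\end{equation}
where $W$ is a Brownian motion. For $p\ge p_c$, we define $\rho_0$ through the identification \eqref{w} by
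\begin{equation}\label{rho0}
d\rho_0=\frac1Z\exp\Big(-\int_0^\infty a(s)w(s)^2ds\Big)d\Q_0 .
\end{equation}
The integral is almost surely finite by \eqref{mom} below. Thus $Z>0$, and $\rho_0$ is equivalent to $\Q_0$ with a bounded density.

For any $p>2$, let $R_\dl$ be the restriction to $[\dl,1]$. Let $\mu_\dl^+[\ld]$ be the law of $R_\dl u$ under $\mu$ conditioned on $u(\dl)=\ld$, and set
\[
d\rho_\dl^+[\ld]=Z_\dl^+[\ld]^{-1}e^{-\V_\dl}\,d\mu_\dl^+[\ld].
\]
We write $\|\nu-\nu'\|_r$ for the total variation norm of $(R_r)_\#\nu-(R_r)_\#\nu'$, that is, the $L^1$ distance between their densities.

\begin{theorem}[Convergence and optimal integrability]\label{THM:main}
Let $d\ge3$, $p\ge p_c$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] As $\eps\to0$, the measures $\rho_\eps$ converge weakly on $\X$ to $\rho_0$. For all $0<\eps<r<1$,
\begin{align}
\|\rho_\eps-\rho_0\|_r&\les e^{-\omega_2(s(\eps)-s(r))},\label{rate2}\\
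\sup_{\ld\in\R}\|\rho_\eps^+[\ld]-\rho_0\|_r&\les e^{-\omega_1(s(\eps)-s(r))}.\label{rate1}
\end{align}
There is $r_0>0$ such that both bounds also hold with $\gtrsim$ in place of $\les$ for $0<\eps<r\le r_0$.
\item[(ii)] Let $q_*=\frac db=\frac{d(p+2)}{2(d-1)}$. Then $\E_{\rho_0}\|u\|_{L^q(B_1)}^q<\infty$ for $1\le q<q_*$, whereas $\rho_0$-almost surely
\begin{equation}\label{endpoint}
\lim_{r\to0}\frac1{|\log r|}\int_{B_1\setminus B_r}|u|^{q_*}dx=\int_\R|y|^{q_*}d\pi(y)>0 .
\end{equation}
\end{enumerate}
\end{theorem}

For $p=4$ and fixed $r$, the rate in \eqref{rate2} is $\eps^{\omega_2}$ when $d=4$, and $\exp(-\frac{3\omega_2}{d-4}\eps^{-(d-4)/3})$ when $d\ge5$.

The next result characterises $\rho_0$ without reference to an approximation. We call a probability measure $\nu$ on $\Omega$ a \emph{Gibbs state} if
\begin{equation}\label{DLR}
(R_\dl)_\#\nu=\int\rho_\dl^+[u(\dl)]\,d\nu(u)
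\end{equation}
for every $\dl\in(0,1)$. These are the Dobrushin--Lanford--Ruelle equations on the punctured ball. No growth or moment condition is imposed at the origin.

\begin{theorem}[Threshold for uniqueness]\label{THM:uniq}
Let $d\ge3$, $\gamma>0$ and $p_*=\frac{2(d-1)}{d-2}$. Let $\rho_0$ be given by \eqref{sub} if $p<p_c$, and by \eqref{rho0} otherwise.
\begin{enumerate}
\item[(i)] If $p\ge p_*$, then $\rho_0$ is the only Gibbs state, and $\sup_\ld\|\rho_\dl^+[\ld]-\rho_0\|_r\to0$ as $\dl\to0$, for every $r\in(0,1)$.
\item[(ii)] If $2<p<p_*$, then there are infinitely many mutually singular Gibbs states.
\end{enumerate}
\end{theorem}

\begin{remark}
It was suggested in \cite[Remark 1.12]{OTTW} that only the sign of $\ld$ survives as $\dl\to0$, and that $\rho_0=\frac12\rho_0^+[+\infty]+\frac12\rho_0^+[-\infty]$. Theorem \ref{THM:uniq} shows that the sign is forgotten too. However the limits $\ld\to\pm\infty$ and $\dl\to0$ are taken, both measures on the right equal $\rho_0$.

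The threshold $p_*-1=\frac d{d-2}$ is the Brezis--V\'eron exponent for the removability of isolated singularities of $\Delta z=|z|^{p-2}z$; see \cite{BV,Ver}. The quartic model in dimension three lies exactly at this threshold.
\end{remark}

For $p\ge p_c$ one has $Z^{(N)}\to0$, so frequency truncation does not produce a density with respect to $\mu$ \cite[Proposition 1.3]{OTTW}. The normalised measures nevertheless converge.

\begin{theorem}[Frequency truncation]\label{THM:freq}
Let $d\ge3$, $p\ge p_c$ and $\gamma>0$. Then $\rho^{(N)}$ converges weakly on $\X$ to $\rho_0$ as $N\to\infty$.
\end{theorem}

Our last result gives the exact size of the singularity at the origin. Its second part contains both the non-Gaussianity and the singularity proved in \cite[Theorems 1.9 and 1.11]{OTTW}.

\begin{theorem}\label{THM:sing}
Let $d\ge3$, $p\ge p_c$, $\gamma>0$, and $c_*=\frac4{p+2}\sqrt{2\gamma/p}$.
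\begin{enumerate}
\item[(i)] For either sign, $\rho_0$-almost surely,
\[
\limsup_{r\to0}\frac{\pm r^bu(r)}{(\log s(r))^{2/(p+2)}}=c_*^{-2/(p+2)}.
\]
\item[(ii)] The measure $\rho_0$ is singular with respect to every Gaussian measure on $\Omega$, whatever its mean and covariance.
\end{enumerate}
\end{theorem}

\subsection{Strategy}

The proofs use three ideas.

The first is the change of variables \eqref{w}, which is of Liouville (or Emden--Fowler) type. A Feynman--Kac approach, based on a family of Schr\"odinger operators indexed by $r$, is mentioned but not pursued in \cite[Remark 1.13]{OTTW}. With the exponents \eqref{exps}, that family becomes the single operator $H$, up to the perturbation $a(s)y^2$, which is integrable in time. The semigroup of $H$ is intrinsically ultracontractive \cite{DS}. Betz and L\H orinczi \cite{BLo} used this property to prove uniqueness of homogeneous $P(\phi)_1$ Gibbs measures, and general mixing criteria for inhomogeneous Feynman--Kac semigroups are given in \cite{CV}. To obtain the exact rates, we run a perturbation argument in the spirit of Levinson \cite{Lev} on the exterior square of the semigroup.

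The second idea is that, for $\ld\ge0$, the mean of $\rho_\dl^+[\ld]$ is a subsolution of the classical equation $\Delta z=V'(z)$. This is a continuum analogue of the mean-field bounds for the magnetisation of ferromagnets; see for instance \cite{Pea}. The elliptic estimate of \cite[Lemma 4.4]{OTTW} and the mechanism of removable singularities then apply directly to the mean, while the Brascamp--Lieb inequality controls the fluctuations.

The third idea deals with the non-local cut-off $P_N$. We pass to the limit in a detailed balance identity with the Metropolis weight, which is bounded, and deduce \eqref{DLR} for every limit point. The connection between reversibility and the Dobrushin--Lanford--Ruelle equations is classical; see \cite{BDV} for a recent treatment on the line and further references.

Section \ref{SEC:pre} collects standard tools, and Section \ref{SEC:mean} contains the bounds on the mean. Theorem \ref{THM:main} is proved in Section \ref{SEC:con}, Theorems \ref{THM:uniq} and \ref{THM:freq} in Section \ref{SEC:uniq}, and Theorem \ref{THM:sing} in Section \ref{SEC:sing}.

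\section{Preliminaries}\label{SEC:pre}

\subsection{The Brascamp--Lieb inequality}

\begin{lemma}\label{LEM:BL}
Let $(\nu,\nu^0)$ be one of the pairs $(\rho_\eps,\mu)$, $(\rho^{(N)},\mu)$, $(\rho_\dl^+[\ld],\mu_\dl^+[\ld])$. If $Y$ lies in the closed linear span of the evaluations $u(r)$ in $L^2(\nu^0)$, then for every $m\ge1$,
\[
\E_\nu|Y-\E_\nu Y|^m\le\E_{\nu^0}|Y-\E_{\nu^0}Y|^m .
\]
The families $\{\rho_\eps\}$ and $\{\rho^{(N)}\}$ are tight on $\X$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.1]{BL}, multiplying a finite-dimensional Gaussian measure by a log-concave density does not increase the centred moments of order $m\ge1$ of a linear functional. This covers $\rho^{(N)}$. In the other two cases, replace the potential energy by Riemann sums, which are convex and non-negative, and use dominated convergence.

The measures $\rho_\eps$ and $\rho^{(N)}$ are even, so $\E_\nu Y=0$ for them. Hence $\E_\nu|u(r)-u(r')|^m\les_m|G(r)-G(r')|^{m/2}$ for all $m$, and Kolmogorov's criterion gives tightness.
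\end{proof}

\subsection{Markov property and monotonicity}

For $0<\dl<r\le1$, let $\Gamma_{r,\dl}(x,\ld)$ be the transition density of $\mu$ from $u(r)=x$ to $u(\dl)=\ld$, multiplied by the expectation of $\exp(-\int_\dl^rV(u)\tau^{d-1}d\tau)$ under the corresponding bridge. This kernel is positive and continuous, and $\Gamma_{r,\dl}(-x,-\ld)=\Gamma_{r,\dl}(x,\ld)$. For $\dl<r<1$, the Markov property of $\mu$ gives
\begin{equation}\label{markov}
d(R_r)_\#\rho_\dl^+[\ld]=\frac{\Gamma_{r,\dl}(u(r),\ld)}{\Gamma_{1,\dl}(0,\ld)}\,e^{-\V_r(u)}\,d(R_r)_\#\mu .
\end{equation}
Conditioning on $u(r)$ shows that a probability measure $\nu$ satisfies \eqref{DLR} at the radius $r$ whenever
\begin{equation}\label{crit}
d(R_r)_\#\nu=f(u(r))\,e^{-\V_r(u)}\,d(R_r)_\#\mu\quad\text{for some function }f .
\end{equation}
This applies to $\rho_\dl^+[\ld]$ for $\dl<r$. By the Markov property it also applies to the measure \eqref{sub} at every radius, so that measure is a Gibbs state.

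\begin{lemma}\label{LEM:mono}
Let $\dl<r<1$, and let $\varrho_\ld$ be the density of $u(r)$ under $\rho_\dl^+[\ld]$. Then $\varrho_\ld$ is stochastically increasing in $\ld$, and $\varrho_\ld(x)\ge\varrho_\ld(-x)$ for $x,\ld\ge0$.
\end{lemma}

\begin{proof}
The kernel $\Gamma=\Gamma_{r,\dl}$ is totally positive of order two \cite{Kar}:
\begin{equation}\label{TP}
\Gamma(x,\ld)\Gamma(x',\ld')\ge\Gamma(x,\ld')\Gamma(x',\ld)\qquad\text{for }x\ge x',\ \ld\ge\ld'.
\end{equation}
Indeed, heat kernels satisfy \eqref{TP}. The inequality is preserved under multiplication by positive functions of one variable, and under composition of kernels by the Cauchy--Binet formula. Riemann sums exhibit $\Gamma$ as a pointwise limit of kernels built in this way.

Now $\varrho_\ld(x)$ is proportional to $\Gamma_{1,r}(0,x)\Gamma(x,\ld)$. By \eqref{TP}, the ratio $\varrho_\ld/\varrho_{\ld'}$ is non-decreasing when $\ld\ge\ld'$, which gives the first claim. Taking $x'=-x$ and $\ld'=-\ld$ in \eqref{TP} gives $\Gamma(x,\ld)^2\ge\Gamma(-x,\ld)^2$. Since $\Gamma_{1,r}(0,\cdot)$ is even, the second claim follows.
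\end{proof}

\subsection{The anharmonic oscillator}

By Sturm--Liouville theory, the eigenvalues of $H$ are simple, and the normalised eigenfunction $\psi_k$ has parity $(-1)^k$ and exactly $k$ zeros, all simple. The Liouville--Green approximation \cite[Chapter 6]{Olv} gives
\begin{equation}\label{WKB}
\psi'(y)/\psi(y)=-(1+o(1))\sqrt{2V(y)}\qquad\text{as }y\to+\infty .
\end{equation}
Let $\mathbf W_y$ be the Wiener measure started at $y$. On paths over $[0,T]$ one has the ground state representation (see \cite{Sim})
\begin{equation}\label{gs}
d\Q_y=e^{E_0T}\,\frac{\psi(w(T))}{\psi(y)}\exp\Big(-\int_0^TU(w)\,ds\Big)d\mathbf W_y .
\end{equation}
We write $\E_y$ for the expectation under $\Q_y$, $\pi(f)=\int f\,d\pi$, and $\|\cdot\|_m$ for the norm of $L^m(\pi)$ or $L^m(\pi\otimes\pi)$. The diffusion \eqref{sde} is reversible with respect to $\pi$. Its semigroup $S_t$ satisfies $S_t\phi_k=e^{-\omega_kt}\phi_k$, where the functions $\phi_k=\psi_k/\psi$ form an orthonormal basis of $L^2(\pi)$. Let $S_t(x,y)$ be the continuous kernel of $S_t$ with respect to $\pi$.

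Since $U$ is comparable to $|y|^p$ at infinity and $p>2$, a theorem of Davies and Simon \cite[Section 6]{DS} states that $S_t(x,y)$ is bounded on $\R^2$ for each $t>0$. In particular each $\phi_k$ is bounded. The semigroup property and $\omega_1>0$ then give
\begin{equation}\label{IU}
\sup_{t\ge1/2}\ \sup_{x,y}S_t(x,y)<\infty,\qquad \lim_{t\to\infty}\sup_{x,y}|S_t(x,y)-1|=0 .
\end{equation}
Using \eqref{gs} for $s\le1$, and \eqref{WKB} and \eqref{IU} for $s\ge1$, we get
\begin{equation}\label{mom}
\sup_{s\ge0}\E_0|w(s)|^m<\infty\qquad\text{for every }m\ge1 .
\end{equation}
The stationary process $\Q_\pi=\int\Q_y\,d\pi(y)$ is ergodic. The law of $w(1+\cdot)$ under $\Q_0$, and hence under $\rho_0$, is absolutely continuous with respect to $\Q_\pi$.

\section{The mean of the measure \texorpdfstring{$\rho_\dl^+[\ld]$}{on a shell}}\label{SEC:mean}

In this section $p>2$ is arbitrary, and $M(r)=M_{\dl,\ld}(r)=\E_{\rho_\dl^+[\ld]}[u(r)]$. Note that $M_{\dl,-\ld}=-M_{\dl,\ld}$ and $M(1)=0$.

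\begin{lemma}\label{LEM:sub}
If $\ld\ge0$, then $M\in C^2([\dl,1])$, $M\ge0$, and $\Delta M\ge\gamma M^{p-1}$.
\end{lemma}

\begin{proof}
The Gaussian measure $\mu_\dl^+[\ld]$ has mean $\ld G/G(\dl)$, which is harmonic. Its covariance
\[
C_\dl(r,\tau)=G(\max(r,\tau))-G(r)G(\tau)/G(\dl)
\]
is the radial Dirichlet Green function of the shell. Gaussian integration by parts gives
\[
M(r)=\ld\frac{G(r)}{G(\dl)}-\int_\dl^1C_\dl(r,\tau)\,\E_{\rho_\dl^+[\ld]}\big[V'(u(\tau))\big]\,\tau^{d-1}d\tau .
\]
The expectation is continuous in $\tau$. Hence $M$ is $C^2$, and $\Delta M(r)=\E_{\rho_\dl^+[\ld]}[V'(u(r))]$.

Fix $r\in(\dl,1)$. By Lemma \ref{LEM:mono}, $d\sigma=(\varrho_\ld(x)-\varrho_\ld(-x))\,dx$ is a non-negative measure on $(0,\infty)$ of mass at most one. As $x$ and $V'(x)$ are odd, we have $M(r)=\int x\,d\sigma\ge0$ and, by H\"older's inequality,
\[
\Delta M(r)=\gamma\int x^{p-1}d\sigma\ge\gamma\Big(\int x\,d\sigma\Big)^{p-1}.\qedhere
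\]
\end{proof}

\begin{proposition}\label{PROP:mean}
For all $0<\dl<r<1$ and $\ld\in\R$,
\begin{equation}\label{KO}
|M_{\dl,\ld}(r)|\les(r-\dl)^{-\frac2{p-2}} .
\end{equation}
If $p\ge p_*$, then $\sup_\ld|M_{\dl,\ld}(r)|\to0$ as $\dl\to0$, for every $r\in(0,1)$.
\end{proposition}

\begin{proof}
We may assume $\ld\ge0$. The flux $J=-r^{d-1}M'$ satisfies $J(1)\ge0$ and $-J'\ge\gamma r^{d-1}M^{p-1}$. So $J$ is non-negative and non-increasing. In particular $M'\le0$ and $M''\ge\Delta M\ge V'(M)$.

We now argue as in \cite[Lemma 4.4]{OTTW}. The function $\frac12(M')^2-V(M)$ is non-increasing, and non-negative at $r=1$. Hence $-M'\ge\sqrt{2\gamma/p}\,M^{p/2}$ on $[\dl,1]$. If $M(r)>0$, this gives $(M^{1-p/2})'\gtrsim1$ on $[\dl,r]$, and \eqref{KO} follows by integration.

Since $M(\tau)=\int_\tau^1J(t)t^{1-d}dt$, the ratio $M(\tau)/G(\tau)$ is a weighted average of $J$ over $[\tau,1]$. It is therefore non-increasing in $\tau$. For $3\dl<r$ we obtain
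\[
\gamma\Big(\frac{M(r)}{G(r)}\Big)^{p-1}\int_{3\dl}^rG(\tau)^{p-1}\tau^{d-1}d\tau
\le J(3\dl)\le\frac{M(2\dl)}{G(2\dl)-G(3\dl)}\les\dl^{\,d-2-\frac2{p-2}} .
\]
The condition $p\ge p_*$ means that $(d-2)(p-2)\ge2$. Under this condition the right-hand side is bounded, while the integral on the left diverges as $\dl\to0$.
\end{proof}

The next bound explains the exponents \eqref{exps}. At distance $r^\theta$ from the inner boundary, the bound \eqref{KO} and the Gaussian fluctuations both have size $r^{-b}$.

\begin{corollary}\label{COR:step}
Let $p\ge p_c$ and $s(\dl)=s(r)+1$. Then $\E_{\rho_\dl^+[\ld]}[(r^bu(r))^2]\les1$, uniformly in $r$ and $\ld$.
\end{corollary}

\begin{proof}
As $\theta\ge1$, we have $\log(r/\dl)\le\int_\dl^r\tau^{-\theta}d\tau=1$. Thus $\dl\sim r$ and $r-\dl\sim r^\theta$. By \eqref{KO}, $|M(r)|\les r^{-2\theta/(p-2)}=r^{-b}$. By Lemma \ref{LEM:BL}, the variance of $u(r)$ is at most
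\[
C_\dl(r,r)\le G(\dl)-G(r)\les r^{\theta+1-d}=r^{-2b}.\qedhere
\]
\end{proof}

\section{Construction of the measure}\label{SEC:con}

In this section $p\ge p_c$, and we work with the path $w$. We write $\|\cdot\|_{[t]}=\|\cdot\|_{r(t)}$ for the total variation norm on paths over $[0,t]$. It is non-decreasing in $t$.

\subsection{The change of variables}

Let $A_{t,T}=\int_t^Ta(s)w(s)^2ds$. For the diffusion \eqref{sde}, define
\[
K_{t,T}F(x)=\E\big[e^{-A_{t,T}}F(w(T))\,\big|\,w(t)=x\big],\qquad
h_t(x)=\E\big[e^{-A_{t,\infty}}\,\big|\,w(t)=x\big].
\]
By \eqref{gs}, the kernel $K_{t,T}(x,y)$ with respect to $\pi$ is the Feynman--Kac kernel of the potential $U(y)+a(s)y^2-E_0$, divided by $\psi(x)\psi(y)$. It is continuous, and $0<K_{t,T}(x,y)\le S_{T-t}(x,y)$. The operators $K_{t,T}$ are contractions on $L^2(\pi)$ and preserve evenness. The function $h_t$ is even, with values in $[0,1]$.

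Put $\ell_T=K_{0,T}(0,\cdot)$, which is bounded uniformly in $T\ge1$. For a non-negative $F\in L^1(\pi)\setminus\{0\}$, define a probability measure on paths over $[0,T]$ by
\[
d\nu_T[F]=\frac1{\pi(\ell_TF)}\,e^{-A_{0,T}}F(w(T))\,d\Q_0 .
\]
By the Markov property, its restriction to $[0,t]$ is $\nu_t[K_{t,T}F]$. Likewise, the restriction of $\rho_0$ to $[0,T]$ is $\nu_T[h_T]$, and $\pi(\ell_Th_T)=Z$.

\begin{lemma}\label{LEM:cov}
Let $T=s(\eps)$ and $f_T(y)=e^{-\kappa(T)y^2/2}/\psi(y)$.
\begin{enumerate}
\item[(i)] The restriction of $\rho_\eps$ to $[0,T]$ is $\nu_T[f_T]$.
\item[(ii)] For $0<t<T$ and $y\in\R$, the restriction of $\rho_\eps^+[\eps^{-b}y]$ to $[0,t]$ is $\nu_t[K_{t,T}(\cdot,y)]$.
\item[(iii)] The measure $\rho_0$ is a Gibbs state.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponents \eqref{exps} satisfy
\[
2b+\theta=d-1,\qquad pb=d-1+\theta .
\]
With $r=r(s)$ we have $\frac{dr}{ds}=-r^\theta$ and $\kappa=br^{\theta-1}$. Hence $\frac d{ds}r^b=-\kappa r^b$ and $\frac d{ds}G(r)=r^{-2b}$. It follows that under $\mu$ the process $w=r^bB(G(r))$ solves
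\[
dw=-\kappa w\,ds+dW,\qquad w(0)=0 .
\]
By Girsanov's theorem and It\^o's formula, its density on $[0,T]$ with respect to $\mathbf W_0$ is
\[
\exp\Big(-\int_0^T\kappa w\,dw-\frac12\int_0^T\kappa^2w^2ds\Big)
=c_T\exp\Big(-\frac{\kappa(T)}2w(T)^2-\frac12\int_0^T(\kappa^2-\kappa')w^2ds\Big),
\]
where $c_T$ is a constant. The identity $pb=d-1+\theta$ gives $\V_\eps(u)=\int_0^TV(w)\,ds$. Since $V(y)+\frac12(\kappa^2-\kappa')y^2=U(y)+ay^2$, comparison with \eqref{gs} proves (i).

Conditioning on $w(T)=y$ gives (ii) for almost every $y$. Both sides have densities that are continuous in $y$, so (ii) holds for every $y$. Finally, by (i), the density of $\nu_T[h_T]$ with respect to $(R_\eps)_\#\rho_\eps$ is a function of $w(T)$. Thus $\rho_0$ satisfies \eqref{crit} at every radius.
\end{proof}

\subsection{Perturbation of the semigroup}

We use the following elementary fact. If the operators $\Lambda$ and $\Lambda_i$ satisfy $\|\Lambda\|\le1$ and $\|\Lambda_i-\Lambda\|\le Ca(i)$, then expanding the product gives
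\begin{equation}\label{prod}
\|\Lambda_j\Lambda_{j+1}\cdots\Lambda_{n-1}-\Lambda^{n-j}\|\le\exp\Big(C\sum_{i\ge j}a(i)\Big)-1 .
\end{equation}
The right-hand side is bounded, and tends to zero as $j\to\infty$.

\begin{lemma}\label{LEM:pert}
As operators on $L^2(\pi)$, $\|K_{i,i+1}-S_1\|\les a(i)$. Moreover, $h_n\to1$ and $\ell_n\to Z$ in $L^2(\pi)$ as the integer $n$ tends to infinity.
\end{lemma}

\begin{proof}
From $1-e^{-A}\le A$ and the monotonicity of $a$,
\[
|(S_1-K_{i,i+1})F|\le a(i)\int_0^1S_t\big(y^2S_{1-t}|F|\big)\,dt .
\]
For $t\le\frac12$, \eqref{IU} gives $\|y^2S_{1-t}F\|_2\les\|y^2\|_2\|F\|_2$. So the operators $S_ty^2S_{1-t}$ are uniformly bounded for $t\le\frac12$, and by duality also for $t\ge\frac12$. This proves the first claim.

Next, $\|1-h_n\|_2^2\le\|1-h_n\|_1\le\pi(y^2)\int_n^\infty a\,ds\to0$.

Finally, let $j=\lfloor n/2\rfloor$, so that $\ell_n=K_{j,n}^*\ell_j$. By \eqref{prod} and the spectral gap, $\|\ell_n-\pi(\ell_j)\|_2\to0$. Also $\pi(\ell_j)=\E_0[e^{-A_{0,j}}]\to Z$.
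\end{proof}

\begin{proposition}\label{PROP:wedge}
Let $1\le j\le n$ be integers, and let $F\in L^2(\pi)\setminus\{0\}$ be non-negative. Assume either that $k=1$, or that $k=2$ and $F$ is even. Then
\[
c\,|\pi(F\phi_k)|-o(1)\|F\|_2\le e^{\omega_k(n-j)}\,\pi(\ell_nF)\,\|\nu_n[F]-\rho_0\|_{[j]}\le C\|F\|_2 .
\]
The constants $c,C>0$ do not depend on $j$, $n$ or $F$, and $o(1)\to0$ as $\min(j,n-j)\to\infty$, uniformly in $F$.
\end{proposition}

\begin{proof}
Write $(F_1\wedge F_2)(x,y)=F_1(x)F_2(y)-F_1(y)F_2(x)$. If $F_1$ and $F_2$ are probability densities with respect to a measure $\sigma$, then
\begin{equation}\label{wedge}
\|F_1-F_2\|_{L^1(\sigma)}\le\|F_1\wedge F_2\|_{L^1(\sigma\otimes\sigma)}\le2\|F_1-F_2\|_{L^1(\sigma)} .
\end{equation}
The first inequality follows by integrating in $y$, and the second from $F_1\wedge F_2=(F_1-F_2)\wedge F_2$.

Take $\sigma=\ell_j\pi$, $F_1=K_{j,n}F/\pi(\ell_nF)$ and $F_2=K_{j,n}h_n/Z$. Then the left-hand side of \eqref{wedge} equals $\|\nu_n[F]-\rho_0\|_{[j]}$. The quantity to be estimated is therefore comparable to
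\begin{equation}\label{Theta}
\iint|\Theta(x,y)|\,\ell_j(x)\ell_j(y)\,d\pi(x)d\pi(y),\qquad
\Theta=e^{\omega_k(n-j)}(K_{j,n}\otimes K_{j,n})(F\wedge h_n).
\end{equation}

Let $\mathcal H_1$ be the space of antisymmetric functions in $L^2(\pi\otimes\pi)$, and let $\mathcal H_2$ be the subspace of those that are even in each variable. Then $F\wedge h_n\in\mathcal H_k$, and $\mathcal H_k$ is preserved by
\[
\Lambda=e^{\omega_k}S_1\otimes S_1\qquad\text{and}\qquad\Lambda_i=e^{\omega_k}K_{i,i+1}\otimes K_{i,i+1}.
\]
The functions $\phi_l\wedge\phi_m$ with $l>m\ge0$, and with $l,m$ even if $k=2$, form an orthogonal basis of $\mathcal H_k$. They are eigenvectors of $\Lambda$ with eigenvalues $e^{\omega_k-\omega_l-\omega_m}$. The eigenvalue of $\phi_k\wedge1$ is $1$, and all the others are at most $e^{\omega_k-\omega_{k+1}}<1$. Thus $\Lambda$ is a contraction on $\mathcal H_k$, and its powers converge in norm to the orthogonal projection onto $\phi_k\wedge1$. This projection sends $F\wedge1$ to $\pi(F\phi_k)\,\phi_k\wedge1$.

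By Lemma \ref{LEM:pert}, $\|\Lambda_i-\Lambda\|\les a(i)$ and $h_n\to1$. Since $\Theta=\Lambda_j\cdots\Lambda_{n-1}(F\wedge h_n)$, the bound \eqref{prod} yields
\[
\|\Theta\|_2\les\|F\|_2,\qquad\big\|\Theta-\pi(F\phi_k)\,\phi_k\wedge1\big\|_2=o(1)\|F\|_2 .
\]
The first estimate gives the upper bound, because $\ell_j$ is bounded. Since $\ell_j\otimes\ell_j\to Z^2$ in $L^2$, the two estimates show that the integral in \eqref{Theta} equals $Z^2|\pi(F\phi_k)|\,\|\phi_k\wedge1\|_1+o(1)\|F\|_2$. This gives the lower bound.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{THM:main}\,(i)]
\emph{Step 1: the leading coefficients do not vanish.}
Let $\chi(y)=e^{-\kappa_\infty y^2/2}$ and $f_\infty=\chi/\psi$. We treat two cases together, defining finite measures on $\R$ by
\[
\sigma_T=\sigma=\text{the Dirac mass at }1\quad(k=1),\qquad\qquad
\sigma_T=f_T\pi,\quad\sigma=f_\infty\pi\quad(k=2).
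\]
In both cases $\sigma_T\to\sigma$ in total variation as $T\to\infty$. We claim that $\int\phi_k\,d\sigma\ne0$.

For $k=1$ this holds because $\phi_1$ vanishes only at $0$. For $k=2$, consider $\psi^2f_\infty'=\psi\chi'-\chi\psi'$. This function vanishes at $0$ and, by \eqref{WKB}, at $+\infty$. Its derivative is $(2E_0-\kappa_\infty-2V)\psi\chi$. As $V$ is strictly increasing on $(0,\infty)$, the derivative must be first positive and then negative. Hence $f_\infty$ is strictly increasing in $|y|$. If $\pm y_2$ are the zeros of $\phi_2$, then
\[
\int\phi_2\,d\sigma=\pi\big((f_\infty-f_\infty(y_2))\,\phi_2\big)\ne0,
\]
because the last integrand has a constant sign and vanishes only at $\pm y_2$.

\emph{Step 2: the bound \eqref{rate2} and both lower bounds.}
Let $T=s(\eps)$ be large, and let $n=\lfloor T\rfloor-1$. Set
\[
F=\int K_{n,T}(\cdot,y)\,d\sigma_T(y),\qquad\wt F=\int S_{T-n}(\cdot,y)\,d\sigma(y).
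\]
Let $\nu=\rho_\eps^+[\eps^{-b}]$ if $k=1$, and $\nu=\rho_\eps$ if $k=2$. By Lemma \ref{LEM:cov}, the restriction of $\nu$ to $[0,n]$ is $\nu_n[F]$, and $F$ is even if $k=2$. By reversibility and dominated convergence,
\[
\|F-\wt F\|_1\le\|\sigma_T-\sigma\|_{\rm TV}+\int\E_y\Big[1-\exp\Big(-a(n)\int_0^2w^2ds\Big)\Big]d\sigma(y)\longrightarrow0
\]
as $T\to\infty$. Both functions are uniformly bounded by \eqref{IU}, so $\|F-\wt F\|_2\to0$ as well. With Lemma \ref{LEM:pert} we deduce
\[
\pi(\ell_nF)\to Z\sigma(\R)>0,\qquad\pi(F\phi_k)=e^{-\omega_k(T-n)}\int\phi_k\,d\sigma+o(1).
\]
By Step 1 and Proposition \ref{PROP:wedge}, there is an integer $L\ge2$ such that
\begin{equation}\label{two}
\|\nu-\rho_0\|_{[j]}\sim e^{-\omega_k(T-j)}\qquad\text{for all $T$ and all integers $j$ with }L\le j\le T-L .
\end{equation}

Now let $0<\eps<r<1$ be arbitrary, and put $t=s(r)<T$. To prove \eqref{rate2}, take $j=\max(L,\lceil t\rceil)$. If $j\le T-L$, apply \eqref{two}. Otherwise $T-t\le2L$, and \eqref{rate2} is trivial. For the two lower bounds, let $r_0=r(2L)$, so that $t\ge2L$, and apply \eqref{two} with $j=\lfloor t\rfloor-L$.

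\emph{Step 3: uniformity in the boundary value.}
For integers $1\le j\le n$, set
\[
D_{j,n}(y)=\big\|\rho_{r(n)}^+[r(n)^{-b}y]-\rho_0\big\|_{[j]},\qquad D_{j,n}=\sup_{y\in\R}D_{j,n}(y).
\]
By Corollary \ref{COR:step}, we can fix $R$ such that $\rho^+_{r(n+1)}[\ld](|w(n)|>R)\le\frac12e^{-\omega_1}$ for all $n$ and $\ld$.

Let $|y|\le R$, $n\ge2$, and $F=K_{n-1,n}(\cdot,y)$. These functions are uniformly bounded, so Lemma \ref{LEM:pert} gives
\[
\ell_n(y)=\pi(\ell_{n-1}F)=Z\pi(F)+o(1)\qquad\text{as }n\to\infty,
\]
uniformly in $y$. Since $a$ is non-increasing, $\pi(F)\ge\pi(K_{0,1}(\cdot,y))\gtrsim1$. Each $\ell_n$ is positive and continuous, so it follows that $\ell_n(y)\gtrsim1$ for all $n\ge2$ and $|y|\le R$. By Lemma \ref{LEM:cov}\,(ii) and Proposition \ref{PROP:wedge},
\[
D_{j,n}(y)\le Ce^{-\omega_1(n-j)}\qquad\text{for }|y|\le R
\]
when $n>j$. The same bound is trivial when $n=j$.

By \eqref{markov} and \eqref{crit}, the restriction of $\rho^+_{r(n+1)}[\ld]$ to $[0,n]$ is the average of the measures $\rho^+_{r(n)}[r(n)^{-b}y]$ over the law of $y=w(n)$. Therefore
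\[
D_{j,n+1}\le Ce^{-\omega_1(n-j)}+\tfrac12e^{-\omega_1}D_{j,n}.
\]
As $D_{j,j}\le2$, induction gives $D_{j,n}\les e^{-\omega_1(n-j)}$. The same averaging bounds the left-hand side of \eqref{rate1} by $D_{\lceil t\rceil,\lfloor T\rfloor}$ when $\lceil t\rceil\le\lfloor T\rfloor$. In the remaining case $T-t<1$. This proves \eqref{rate1}.

Finally, \eqref{rate2} and the tightness in Lemma \ref{LEM:BL} give weak convergence on $\X$.
\end{proof}

\subsection{Integrability}

\begin{proof}[Proof of Theorem \ref{THM:main}\,(ii)]
By \eqref{rho0} and \eqref{mom}, $\E_{\rho_0}|u(r)|^q\les_qr^{-bq}$. This is integrable against $r^{d-1}dr$ when $q<d/b=q_*$. At the endpoint,
\[
\int_r^1|u|^{q_*}\tau^{d-1}d\tau=\frac1b\int_0^{s(r)}|w|^{q_*}\kappa\,ds,\qquad|\log r|=\frac1b\int_0^{s(r)}\kappa\,ds .
\]
By the ergodic theorem, $\frac1T\int_0^T|w|^{q_*}ds\to\pi(|y|^{q_*})$ almost surely under $\Q_\pi$, and hence under $\rho_0$. The weight $\kappa$ is positive and non-increasing, and its integral diverges. Integration by parts then shows that the $\kappa$-weighted averages have the same limit, which is \eqref{endpoint}.
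\end{proof}

\section{Uniqueness}\label{SEC:uniq}

\subsection{Gibbs states}

\begin{proof}[Proof of Theorem \ref{THM:uniq}\,(i)]
We have seen that $\rho_0$ is a Gibbs state, both for $p<p_c$ and for $p\ge p_c$. Fix $0<r'<r<1$. By Lemma \ref{LEM:mono}, the laws of $u(r')$ under $\rho_\dl^+[\ld]$ and $\rho_\dl^+[\ld']$ are stochastically ordered. Their $1$-Wasserstein distance is therefore $|M_{\dl,\ld}(r')-M_{\dl,\ld'}(r')|$. By Proposition \ref{PROP:mean}, it tends to zero with $\dl$, uniformly in $\ld$ and $\ld'$. Average in $\ld'$, using \eqref{DLR} for $\rho_0$. For any sequences $\dl_n\to0$ and $\ld_n\in\R$, the law of $u(r')$ under $\rho_{\dl_n}^+[\ld_n]$ then converges weakly to its law under $\rho_0$.

Realise these laws by random variables $x_n$ and $x$ with $x_n\to x$ almost surely. By \eqref{markov} and Scheff\'e's lemma, the map $\ld\mapsto(R_r)_\#\rho_{r'}^+[\ld]$ is continuous in total variation. Applying \eqref{DLR} at the radius $r'$ to both measures, we get
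\[
\|\rho_{\dl_n}^+[\ld_n]-\rho_0\|_r\le\E\,\|\rho_{r'}^+[x_n]-\rho_{r'}^+[x]\|_r\longrightarrow0 .
\]
This proves the uniform convergence. Any Gibbs state $\nu$ satisfies $\|\nu-\rho_0\|_r\le\sup_\ld\|\rho_\dl^+[\ld]-\rho_0\|_r$ for all $\dl<r$, so $\nu=\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:uniq}\,(ii)]
We build Gibbs states around singular classical solutions. Since $p<p_*$, the integral $I=\int_0^1G^{p-1}r^{d-1}dr$ is finite. For $\eta>0$, solve $\Delta z=V'(z)$ with $z(1)=0$ and $z'(1)=-\eta$. The flux is
\[
J(r)=-r^{d-1}z'(r)=\eta+\int_r^1V'(z)\tau^{d-1}d\tau .
\]
As long as $0\le J\le2\eta$ on $[r,1]$, we have $0\le z\le2\eta G$ there, and hence $\eta\le J\le\eta+\gamma(2\eta)^{p-1}I$. The last expression is at most $\frac32\eta$ if $\eta\le\eta_0$, for a small $\eta_0>0$. By continuity, $z$ then exists on $(0,1]$ and satisfies $\eta G\le z\le2\eta G$.

Put $\mathcal D(v)=V(z+v)-V(z)-V'(z)v$, so that $0\le\mathcal D(v)\les z^{p-2}v^2+|v|^p$. Then
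\[
\E_\mu\int_0^1\mathcal D(v)r^{d-1}dr\les\int_0^1\big(G^{p-1}+G^{p/2}\big)r^{d-1}dr<\infty .
\]
We may therefore define $\nu_\eta$ as the law of $u=z+v$, where $v$ has density proportional to $\exp(-\int_0^1\mathcal D(v)r^{d-1}dr)$ with respect to $\mu$.

By the Markov property, the density of $R_\dl v$ has the form $f(v(\dl))\exp(-\int_\dl^1\mathcal D(v)r^{d-1}dr)$. The Cameron--Martin density of the shift by $z$ on $[\dl,1]$ is a constant multiple of
\[
\exp\Big(-\int_\dl^1J\,du\Big)=\exp\Big(J(\dl)u(\dl)-\int_\dl^1V'(z)\,u\,r^{d-1}dr\Big).
\]
Now $\mathcal D(u-z)+V'(z)u-V(u)$ does not depend on $u$. Hence $\nu_\eta$ satisfies \eqref{crit} at every radius $\dl$, and it is a Gibbs state.

The law of large numbers for Brownian motion gives $v(r)/G(r)\to0$ almost surely as $r\to0$. So, $\nu_\eta$-almost surely, all limit points of $u/G$ at the origin lie in $[\eta,2\eta]$. The states with $\eta=3^{-n}\eta_0$, $n\ge0$, are thus mutually singular.
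\end{proof}

\subsection{Frequency truncation}

\begin{proof}[Proof of Theorem \ref{THM:freq}]
Let $\nu$ be a weak limit of $\rho^{(N)}$ along a subsequence. By Lemma \ref{LEM:BL} and Theorem \ref{THM:uniq}, it is enough to prove \eqref{DLR} for $\nu$. Fix $\dl\in(0,1)$.

\emph{Step 1: detailed balance.}
Choose $\varphi_1,\varphi_2,\ldots\in C_c^\infty((\dl,1))$ forming an orthonormal basis of $H_0^1(\dl,1)$ for the inner product $\int\varphi'\wt\varphi'r^{d-1}dr$. Then $C_\dl(r,\tau)=\sum_i\varphi_i(r)\varphi_i(\tau)$. The functionals $\xi_i(u)=-\int u\,\Delta\varphi_i\,r^{d-1}dr$ are continuous on $\Omega$, and $\E_\mu[u(r)\xi_i]=\varphi_i(r)$. Under $\mu$, therefore, $\xi_1,\dots,\xi_n$ are independent standard Gaussians, independent of $u-\sum_{i\le n}\xi_i\varphi_i$.

Let $\zeta_i$ be independent standard Gaussians, independent of $u$; all expectations below include them. For fixed $n$, set
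\[
\wt u=u+\varphi,\qquad\varphi=\sum_{i\le n}(\zeta_i-\xi_i(u))\varphi_i .
\]
The pair $(u,\wt u)$ is exchangeable under $\mu$, and $\wt u(\dl)=u(\dl)$. Write $\V^N(u)=\V_0(P_Nu)$. Let $\Phi$ be a bounded continuous function on $\R\times L^p(\dl,1)\times L^p(\dl,1)$ that is antisymmetric in its last two arguments. Since $\min(e^{-\V^N(u)},e^{-\V^N(\wt u)})$ is symmetric in $(u,\wt u)$,
\begin{equation}\label{balN}
\E_{\rho^{(N)}}\Big[\Phi(u(\dl),u,\wt u)\min\big(1,e^{\V^N(u)-\V^N(\wt u)}\big)\Big]=0 .
\end{equation}

\emph{Step 2: the limit $N\to\infty$.}
We claim that
\begin{equation}\label{local}
\E_{\rho^{(N)}}\big|\V^N(\wt u)-\V^N(u)-\V_\dl(\wt u)+\V_\dl(u)\big|\longrightarrow0 .
\end{equation}
Recall that $\ld_k\sim k+1$ and $\|e_k\|_{L^\infty}\les(k+1)^{(d-1)/2}$; see \cite{AT}. For every $m$ we have $|\langle\varphi_i,e_k\rangle|\le\ld_k^{-2m}\|\Delta^m\varphi_i\|_{L^2}$. So $\|P_N\varphi_i-\varphi_i\|_{L^\infty(B_1)}$ decays faster than any power of $N$. By Lemma \ref{LEM:BL}, under $\rho^{(N)}$ the moments of the $\xi_i$ are bounded, and each moment of $\|P_Nu\|_{L^\infty(B_1)}$ grows at most polynomially in $N$. Consequently
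\[
\E_{\rho^{(N)}}\big|\V^N(\wt u)-\V_0(P_Nu+\varphi)\big|\longrightarrow0 .
\]
As $\varphi$ is supported in the shell,
\[
\V_0(P_Nu+\varphi)-\V^N(u)=\V_\dl(P_Nu+\varphi)-\V_\dl(P_Nu).
\]
Lemma \ref{LEM:BL} also gives
\[
\E_{\rho^{(N)}}\|u-P_Nu\|_{L^p(\dl,1)}^p\les\int_\dl^1\Big(\sum_{k>N}\frac{e_k(r)^2}{\ld_k^2}\Big)^{p/2}dr\longrightarrow0,
\]
by dominated convergence, since the full series equals $G(r)$. The $p$-th moments of $\|u\|_{L^p(\dl,1)}$ and $\|\varphi\|_{L^p(\dl,1)}$ are bounded in $N$. By H\"older's inequality we may thus replace $P_Nu$ by $u$ inside $\V_\dl$, and \eqref{local} follows.

The function $x\mapsto\min(1,e^x)$ is bounded and Lipschitz. So \eqref{balN}, \eqref{local} and weak convergence give
\begin{equation}\label{bal}
\E_\nu\Big[\Phi(u(\dl),u,\wt u)\min\big(1,e^{\V_\dl(u)-\V_\dl(\wt u)}\big)\Big]=0 .
\end{equation}

\emph{Step 3: the limit $n\to\infty$.}
On $[\dl,1]$ we have
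\[
\wt u=u(\dl)\frac G{G(\dl)}+\sum_{i\le n}\zeta_i\varphi_i+Y_n,\qquad
Y_n=u-u(\dl)\frac G{G(\dl)}-\sum_{i\le n}\xi_i(u)\varphi_i .
\]
Here $\E_\mu[Y_n(r)^2]=\sum_{i>n}\varphi_i(r)^2$, which tends to zero boundedly. The bound of Lemma \ref{LEM:BL} passes to the weak limit $\nu$, because $Y_n(r)$ is a continuous functional of $u$. Hence $\E_\nu\|Y_n\|_{L^p(\dl,1)}^p\to0$. Thus $\wt u$ converges in probability in $L^p(\dl,1)$ to a field whose conditional law given $u$ is $\mu_\dl^+[u(\dl)]$, and \eqref{bal} holds for this field.

As $\Phi$ is arbitrary, the measure on triples $(\ld,R_\dl u,\wt u)$ defined by $\ld=u(\dl)$ and
\[
\min\big(1,e^{\V_\dl(u)-\V_\dl(\wt u)}\big)\,\nu(du)\,\mu_\dl^+[\ld](d\wt u)
\]
is invariant under the exchange of the last two entries. Multiply it by the symmetric function $e^{-\min(\V_\dl(u),\V_\dl(\wt u))}/Z_\dl^+[\ld]$. The result is $\nu(du)\,\rho_\dl^+[u(\dl)](d\wt u)$, which is therefore symmetric as well. The equality of the laws of $R_\dl u$ and $\wt u$ under this measure is \eqref{DLR}.
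\end{proof}

\section{Blow-up at the origin and non-triviality}\label{SEC:sing}

\subsection{The rate of blow-up}

By \eqref{rho0}, Theorem \ref{THM:sing}\,(i) is a statement about the extreme values of a $P(\phi)_1$ process. Fluctuation laws of this type go back to Rosen and Simon \cite{RS}. We give a short proof of the version that we need.

\begin{proof}[Proof of Theorem \ref{THM:sing}\,(i)]
Let $\beta=\frac{p+2}2$. By symmetry and absolute continuity, it suffices to show that $\limsup_{s\to\infty}w(s)/(\log s)^{1/\beta}=c_*^{-1/\beta}$ almost surely under $\Q_\pi$. Integrating \eqref{WKB}, we find
\[
\pi((L,\infty))=\exp\big(-(c_*+o(1))L^\beta\big)\qquad\text{as }L\to\infty .
\]
Fix $\eta\in(0,1)$, and put $L_n^\pm=((1\pm\eta)c_*^{-1}\log n)^{1/\beta}$.

By \eqref{IU}, there is $t_0$ with $S_{t_0}(x,y)\ge\frac12$ for all $x,y$. Given the path up to time $(n-1)t_0$, the probability that $w(nt_0)>L_n^-$ is then at least $n^{-1+\eta+o(1)}$. By the conditional Borel--Cantelli lemma, this event occurs infinitely often.

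For the upper bound, let $L$ be large, and divide $[0,1]$ into $m=\lceil L^{\beta+1}\rceil$ equal intervals. Suppose that $\sup_{[0,1]}w>L$, while $w\le L-1$ at all grid points. Then, within one interval, $w$ moves from $L-1$ to $L$ without going below $L-1$. The drift in \eqref{sde} is negative in that region, so $W$ oscillates by at least $1$ on that interval. Hence
\[
\Q_\pi\Big(\sup_{[0,1]}w>L\Big)\le(m+1)\,\pi((L-1,\infty))+4me^{-m/8}=\exp\big(-(c_*+o(1))L^\beta\big).
\]
By stationarity and the Borel--Cantelli lemma, $\sup_{[n,n+1]}w\le L_n^+$ for all large $n$, almost surely. Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Singularity with respect to all Gaussian measures}

The growth just found is slower than $\sqrt{\log s}$. A Gaussian process whose values at integer times stay well separated cannot grow so slowly.

\begin{proof}[Proof of Theorem \ref{THM:sing}\,(ii)]
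Suppose that a Gaussian measure $\nu$ is not singular with respect to $\rho_0$. Then the minimum of the measures $\nu$ and $\Q_0$ has mass $m_0>0$.

For integers $j<n$, the conditional Lebesgue density of $w(n)$ given $w(j)$ under $\Q_0$ is $S_{n-j}(w(j),y)\psi(y)^2$. By \eqref{IU}, it is bounded uniformly in $j$ and $n$. So there is $\eta>0$ such that
\[
\Q_0\big(|w(n)-w(j)-x|\le\eta\big)\le m_0/2\qquad\text{for all }x\in\R\text{ and }j<n .
\]
The complementary event then has $\nu$-probability at least $m_0/2$. Hence the variance of $w(n)-w(j)$ under $\nu$ is at least $\eta^2m_0/2$.

Let $w$ and $\wt w$ be independent with law $\nu$, and put $X_n=w(n)-\wt w(n)$. This is a centred Gaussian sequence whose terms are uniformly separated in $L^2$. Sudakov's inequality \cite[Theorem 3.18]{LT} gives, for some $c>0$ and all large $m$,
\begin{equation}\label{sud}
\E\max_{2\le n\le m}X_n\ge c\sqrt{\log m}.
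\end{equation}
On the other hand, by part (i), the seminorm $\sup_{n\ge2}|X_n|/(\log n)^{2/(p+2)}$ is finite with positive probability. By the Gaussian zero--one law it is finite almost surely, and by Fernique's theorem it is integrable \cite[Chapter 2]{Bog}. The left-hand side of \eqref{sud} is therefore $O((\log m)^{2/(p+2)})$. This contradicts \eqref{sud}, since $p>2$.
\end{proof}

\end{document}
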